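\documentclass[tbtags,a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\E{\operatorname{\mathbb E{}}}
\renewcommand\P{\operatorname{\mathbb P{}}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\Po{\operatorname{Po}}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
\newcommand\cT{\mathcal T}
\newcommand\cN{\mathcal N}
\newcommand\cL{\mathcal L}
\newcommand\ii{\mathrm i}

\title{A Short Proof of the Limit Laws for Functions of Fringe Trees
in Binary Search Trees and Recursive Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the central limit theorem of Holmgren and Janson for
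sums of functions of fringe trees in random binary search trees and random
recursive trees, under the original hypotheses and with the original
constants. The two models are treated together. One telescoping identity is
applied in turn to the mean, the variance, and the distance between the
characteristic function and a Gaussian one. Asymptotic normality follows
directly for a general toll function, using two moments only.

We also recover the Poisson approximation for fringe trees of a given size,
with the same rates and without couplings.
\end{abstract}

\section{Introduction}\label{Sintro}

A \emph{fringe tree} $T(v)$ of a rooted tree $T$ is formed by a node $v$ and
its descendants; it is \emph{proper} if $v$ is not the root. A real function
$f$ of rooted trees, called the \emph{toll}, defines the \emph{additive
functional}
\[
  F(T):=\sum_{v\in T}f(T(v)).
\]
We study $F$ for two random trees. The \emph{binary search tree} $\cT_n$ is
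built by inserting $n$ distinct keys in uniformly random order. The
\emph{random recursive tree} $\Lambda_n$ has root $1$, and each of the nodes
$i=2,\dots,n$ chooses its parent uniformly and independently among
$1,\dots,i-1$. Recursive trees may be taken ordered or unordered, and in both
models we may retain the relative order in which the nodes arrived. The proofs
are the same for all these conventions.

Asymptotic normality of $F$ was proved for various classes of tolls by Devroye
\cite{D1,D2} and by Hwang and Neininger \cite{HN}. The general theorem is due
to Holmgren and Janson \cite[Theorem 1.20]{HJ}. (We use the numbering of the
2014 arXiv version; in the journal it is Theorem 1.14.) Their proof represents
the tree by a cyclic sequence of uniform variables, computes covariances for
all ranges of the subtree sizes, derives a uniform variance bound, applies
Stein's method to finitely supported tolls, and removes the truncation.
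Ralaivaosaona and Wagner \cite{RW} treated other increasing trees, for a class
of bounded tolls, by the method of moments followed by the same truncation.
Janson \cite{J} used a martingale central limit theorem for a particular toll
outside the scope of \cite{HJ}. For general split trees, means and laws of
large numbers were recently obtained in \cite{HIJ}. We know of no earlier
proof, other than that in \cite{HJ}, which covers the full hypotheses.

The purpose of this paper is to give a direct proof. To handle both models at
once, define the \emph{mass} of a tree $T$ as $|T|+1$ in the binary case and as
$|T|$ in the recursive case. Put
\[
  (R_n,c):=(\cT_{n-1},2)\quad\text{or}\quad(\Lambda_n,1),
  \qquad\text{and}\qquad \pi_k:=\frac{c}{k(k+1)} .
\]
Thus $R_n$ has mass $n$. We set $f(\emptyset)=F(\emptyset)=0$.

The limiting variance is expressed through the following constants. Let $S,T$
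be nonempty trees of masses $k\ge m$, let $p_S:=\P(R_k=S)$ and
$p_T:=\P(R_m=T)$, and let $q^S_T$ count the fringe trees of $S$ equal to $T$.
Define
\begin{equation}\label{sigmaST}
  \sigma_{S,T}=\sigma_{T,S}:=\pi_kq^S_Tp_S
  -\Bigl((k+m+1)\pi_k\pi_m-\frac{D_{k,m}}{k+m+1}\Bigr)p_Sp_T,
\end{equation}
where
\begin{equation}\label{D}
  D_{k,m}:=
  \begin{cases}
   \dfrac{4}{k+m}\Bigl(\dfrac1k+\dfrac1m+\dfrac1{k+m-1}\Bigr), & c=2,\\[2ex]
   \dfrac1{km}, & c=1.
  \end{cases}
\end{equation}
These are the constants of \cite[Theorems 1.11 and 1.13]{HJ}, written in terms
of masses.

\begin{thm}[Holmgren and Janson]\label{Tmain}
In either model, suppose that
\begin{equation}\label{hyp}
  \sum_{k=1}^\infty\frac{(\Var f(R_k))^{1/2}}{k^{3/2}}<\infty,\qquad
  \frac{\Var f(R_k)}{k}\to0,\qquad
  \sum_{k=1}^\infty\frac{(\E f(R_k))^2}{k^2}<\infty .
\end{equation}
Then, as $n\to\infty$,
\begin{align}
  \E F(R_n)/n&\to\mu_F:=\sum_{k=1}^\infty\pi_k\E f(R_k),\label{tmean}\\
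  \Var F(R_n)/n&\to\sigma_F^2:=
   \lim_{N\to\infty}\sum_{|S|,|T|\le N}f(S)f(T)\sigma_{S,T}<\infty,\label{tvar}\\
  \frac{F(R_n)-\E F(R_n)}{\sqrt n}&\dto\cN(0,\sigma_F^2).\label{tclt}
\end{align}
\end{thm}

The shift from $\cT_n$ to $\cT_{n-1}$ affects neither hypotheses nor limits, so
this is both parts of \cite[Theorem 1.20]{HJ}.

The idea is as follows. The tree $R_n$ splits into two parts whose masses add
up to $n$. The Gaussian characteristic function $e^{-\sigma^2nt^2/2}$ therefore
factors exactly over every split. The distance to it satisfies, as an
inequality, the same recurrence as the variance, with an error of at most $t^2$
times the terms already bounded in the variance calculation. So the estimate
that gives a linear variance also gives normality. The limit law needs no
auxiliary representation, truncation, higher moment or other central limit
theorem. The exact covariances serve only to write the variance in the form
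\eqref{tvar}.

\begin{rem}
Comparing a recursively defined transform with a Gaussian one is a principle
put forward by Pittel \cite{P}. The contraction method \cite{HN,NR} is a close
relative; in its usual form it needs more than two moments for a normal limit,
and a toll that is independent of the subtrees given the split. Dividing a
difference of characteristic functions by $t^2$ is familiar from the Fourier
metrics of \cite{GTW}. In Lemma \ref{Lvar} we use two ideas from \cite{HJ}: the
quadratic inequality in the proof of their Theorem 3.9, and the conditioning on
the split in their Lemma 7.1. What we add is that, once the toll of the root is
set aside, a single recurrence handles arbitrary tolls in both models and
carries the limit law along with the variance. No result of \cite{HJ} is
assumed.
\end{rem}

The other limit theorems of \cite{HJ} follow with little extra work. Let
$X_n^T$ be the number of fringe trees of $R_n$ equal to $T$. The next result is
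\cite[Corollary 1.21 and Theorem 1.16]{HJ}.

\begin{cor}\label{Cor}
\textup{(i)} If $f(T)=O(|T|^\alpha)$ with $\alpha<1/2$, then Theorem
\ref{Tmain} applies, and $\E F(R_n)$ may be replaced by $n\mu_F$ in
\eqref{tclt}.

\textup{(ii)} For distinct nonempty trees $T_1,\dots,T_d$, the vector
$n^{-1/2}(X_n^{T_i}-\E X_n^{T_i})_{i\le d}$ converges in distribution to a
centred normal vector with the non-singular covariance matrix
$(\sigma_{T_i,T_j})$.
\end{cor}

Finally, we let the size of the fringe trees vary with $n$. The Poisson and
normal limits for a given size go back to Feng, Mahmoud and Panholzer
\cite{FMP} and Fuchs \cite{F}. The following contains
\cite[Theorems 1.4, 1.5 and 1.9]{HJ}.

\begin{thm}\label{TPo}
Let $1\le k<n$, with $k\ge2$ in the binary case. Let $P$ be a set of trees,
$p:=\P(R_k\in P)$, and let $X$ count the fringe trees of $R_n$ that have mass
$k$ and belong to $P$. Then $\lambda:=\E X=n\pi_kp$ and, with absolute
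constants,
\begin{equation}\label{tpo}
  d_{TV}\bigl(\cL(X),\Po(\lambda)\bigr)=
  \begin{cases}
    O(p^2/k), & \text{if $c=2$ and $n=2k$},\\
    O\bigl(\min(1,\lambda)\,p/k\bigr), & \text{otherwise}.
  \end{cases}
\end{equation}
If $P$ contains all trees and $k=o(\sqrt n)$, then
$(X-\E X)/\sqrt{\Var X}\dto\cN(0,1)$.
\end{thm}

For Theorem \ref{TPo} we keep the cyclic representation of \cite{HJ}, but the
standard local Chen--Stein bound replaces their couplings and exact variances.
This part, in Section \ref{SPo}, is not used for Theorem \ref{Tmain}.

\section{Representation by uniform splitting}\label{Ssplit}

For $n\ge2$ we split $R_n$ into a \emph{first} and a \emph{second part}. In a
binary search tree these are the left and right subtrees of the root. In a
recursive tree we delete the edge between nodes $1$ and $2$, and the first part
is the one containing $2$. In both models, the mass $J$ of the first part is
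uniform on $\{1,\dots,n-1\}$, and given $J$ the two parts are independent copies
of $R_J$ and $R_{n-J}$. For the binary tree this holds because the first key has
uniform rank. For the recursive tree, the sizes of the parts form a P\'olya urn
started from $(1,1)$, and each new node chooses its parent uniformly within the
part it joins.

Write
\[
  \xi_n:=f(R_n),\qquad Z_n:=F(R_n),\qquad Y_n:=Z_n-\xi_n,\qquad
  W_n:=Y_n+(c-1)\xi_n .
\]
These variables take finitely many values, and $Y_1=0$. The variable $Y_n$ is
the sum over the proper fringe trees. These are the fringe trees of the two
parts, except that in the recursive case the second part itself is not one of
them. Hence:
\begin{equation}\label{split}
  \text{given $J=j$, $Y_n$ is the sum of independent copies of $Z_j$ and
  $W_{n-j}$.}
\end{equation}

All resulting recurrences are solved by the usual telescoping for Quicksort,
which we state as an identity.

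\begin{lemma}\label{Ltel}
For real sequences $(y_n)_{n\ge1}$ and $(g_n)_{n\ge1}$, define $u_1:=0$,
\[
  u_n:=\frac1{n(n-1)}\sum_{j<n}(2y_j+g_j)\quad(n\ge2),
  \qquad e_n:=y_n-nu_n\quad(n\ge1).
\]
Then
\begin{equation}\label{tel}
  u_{n+1}-u_n=\frac{2e_n+g_n}{n(n+1)},\qquad\text{and so}\qquad
  y_n=e_n+n\sum_{k<n}\frac{2e_k+g_k}{k(k+1)} .
\end{equation}
\end{lemma}

\begin{proof}
We have $n(n+1)u_{n+1}=n(n-1)u_n+2y_n+g_n=n(n+1)u_n+2e_n+g_n$.
\end{proof}

\section{Means and variances}\label{Smean}

Assume \eqref{hyp}. Put $\mu_k:=\E\xi_k$, $a_k:=(\Var\xi_k)^{1/2}$ and
\[
  L=L(f):=\sum_k\frac{a_k}{k^{3/2}}
   +\Bigl(\sum_k\frac{a_k^2+\mu_k^2}{k^2}\Bigr)^{1/2}.
\]
This is finite, since $a_k^2/k^2=O(a_k/k^{3/2})$. The letter $C$ denotes
absolute constants. Let
\[
  \psi_n:=\Var\E(Y_n\mid J)\quad(n\ge2),\qquad \psi_1:=0 .
\]
We use Hardy's inequality in the form \cite[Theorem 331]{HLP}: if $x_k\ge0$,
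then
\begin{equation}\label{hardy}
  \sum_{n\ge1}\Bigl(\sum_{k\ge n}\frac{x_k}k\Bigr)^2\le4\sum_{k\ge1}x_k^2 .
\end{equation}

\begin{lemma}\label{Lmean}
We have $\E Z_n/n\to\mu_F$. Moreover,
\[
  \sum_n\frac{\psi_n}{n^2}\le CL^2,\qquad
  \sup_n\frac{\psi_n}n\le CL^2,\qquad \frac{\psi_n}n\to0 .
\]
\end{lemma}

\begin{proof}
By \eqref{split}, $\E Y_n=\frac1{n-1}\sum_{j<n}(2\E Y_j+c\mu_j)$ for $n\ge2$.
Lemma \ref{Ltel}, with $e_n=0$, gives
\begin{equation}\label{mean}
  \E Y_n=n\sum_{k<n}\pi_k\mu_k .
\end{equation}
The series for $\mu_F$ converges absolutely by the Cauchy--Schwarz inequality.
Therefore $\E Z_n$ and $\E W_n$ differ from $n\mu_F$ by at most $nr_n$, where
\begin{equation}\label{r}
  r_n:=\frac{|\mu_n|}n+2\sum_{k\ge n}\frac{|\mu_k|}{k^2}.
\end{equation}
By \eqref{hardy} with $x_k=|\mu_k|/k$, we have $\sum_nr_n^2\le CL^2$. In
particular $r_n\to0$, which proves the first claim.

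Since the masses of the two parts add up to $n$,
\[
  \psi_n\le\E\bigl(\E(Y_n\mid J)-n\mu_F\bigr)^2
  \le\E\bigl(Jr_J+(n-J)r_{n-J}\bigr)^2
  \le\frac4{n-1}\sum_{j<n}j^2r_j^2 .
\]
As $\sum_{n>j}1/(n^2(n-1))\le1/j^2$, we obtain
$\sum_n\psi_n/n^2\le4\sum_jr_j^2$. Also,
$\psi_n/n\le8\sum_{j<n}(j/n)^2r_j^2$, which is at most $CL^2$ and tends to $0$
by dominated convergence.
\end{proof}

Next, let
\[
  v_k:=\Var Y_k,\qquad \delta_k:=\Var Z_k-\Var Y_k,\qquad
  b_k:=a_k^2+2a_k\sqrt{v_k}.
\]
The Cauchy--Schwarz inequality gives $|\delta_k|\le b_k$.

\begin{lemma}\label{Lvar}
We have $\sum_kb_k/k^2<\infty$ and
\begin{equation}\label{sigma}
  \frac{v_n}n\to\sigma^2=\sigma(f)^2
  :=\sum_{k=1}^\infty\frac{2\psi_k+c\delta_k}{k(k+1)}\le CL^2,
\end{equation}
where the series converges absolutely.
\end{lemma}

\begin{proof}
By \eqref{split} and the law of total variance,
\begin{equation}\label{vrec}
  v_n=\psi_n+\frac1{n-1}\sum_{j<n}(2v_j+c\delta_j),\qquad n\ge2 .
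\end{equation}
Lemma \ref{Ltel}, with $e_n=\psi_n$, gives
\begin{equation}\label{v}
  \frac{v_n}n=\frac{\psi_n}n+\sum_{k<n}\frac{2\psi_k+c\delta_k}{k(k+1)} .
\end{equation}
Let $M_n:=\max_{k\le n}\sqrt{v_k/k}$. Then
$\sum_{k\le n}b_k/k^2\le L^2+2LM_n$, so \eqref{v} and Lemma \ref{Lmean} yield
$M_n^2\le CL^2+4LM_n$. Hence $M_n\le CL$ for all $n$, and thus
$\sum_kb_k/k^2\le CL^2$. Now let $n\to\infty$ in \eqref{v}.
\end{proof}

\section{Normal approximation by characteristic functions}\label{Snormal}

Write $\varphi_X(t):=\E e^{\ii t(X-\E X)}$ and
$\gamma_n(t):=e^{-\sigma^2nt^2/2}$. We use the inequalities
$|e^{\ii x}-1|\le|x|$ and $|e^{\ii x}-1-\ii x|\le x^2/2$.

\begin{lemma}\label{Lclt}
As $n\to\infty$, $(Y_n-\E Y_n)/\sqrt n\dto\cN(0,\sigma^2)$.
\end{lemma}

\begin{proof}
Let $d_n(t):=|\varphi_{Y_n}(t)-\gamma_n(t)|$. We first bound the effect of the
toll at the root. In the identity
\[
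  e^{\ii t(y+x)}-e^{\ii ty}-\ii tx
  =(e^{\ii tx}-1-\ii tx)+(e^{\ii tx}-1)(e^{\ii ty}-1),
\]
take $x=\xi_j-\mu_j$ and $y=Y_j-\E Y_j$. The term $\ii tx$ has mean zero, so
taking expectations and using the Cauchy--Schwarz inequality gives
\[
  |\varphi_{Z_j}(t)-\varphi_{Y_j}(t)|
  \le t^2\bigl(a_j^2/2+a_j\sqrt{v_j}\bigr)=t^2b_j/2 .
\]
Thus both $\varphi_{Z_j}(t)$ and $\varphi_{W_j}(t)$ lie within
$d_j(t)+t^2b_j/2$ of $\gamma_j(t)$.

For $n\ge2$, let $h_j:=\E(Y_n\mid J=j)-\E Y_n$, so that $h_J$ has mean $0$ and
variance $\psi_n$. By \eqref{split} and $\gamma_n=\gamma_j\gamma_{n-j}$,
\[
  \varphi_{Y_n}-\gamma_n
  =\frac1{n-1}\sum_{j<n}e^{\ii th_j}
    \bigl(\varphi_{Z_j}\varphi_{W_{n-j}}-\gamma_j\gamma_{n-j}\bigr)
   +\gamma_n\bigl(\E e^{\ii th_J}-1\bigr),
\]
with all functions evaluated at $t$. Characteristic functions are bounded by
$1$, so
\begin{equation}\label{drec}
  d_n(t)\le\frac{t^2\psi_n}2+\frac1{n-1}\sum_{j<n}\bigl(2d_j(t)+t^2b_j\bigr).
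\end{equation}

This is the analogue of \eqref{vrec}. Apply Lemma \ref{Ltel} with $y_j=d_j(t)$
and $g_j=t^2b_j$. Then \eqref{drec} says that $e_n\le t^2\psi_n/2$ for $n\ge2$.
Summing the first identity in \eqref{tel} from $K$ to $n-1$, we find, for
$2\le K\le n$ and $t\ne0$,
\[
  \frac{d_n(t)}{nt^2}\le
  \frac1{K(K-1)}\sum_{j<K}\Bigl(\frac{2d_j(t)}{t^2}+b_j\Bigr)
  +\sum_{k\ge K}\frac{\psi_k+b_k}{k^2}+\frac{\psi_n}{2n}.
\]
Fix $K$ and $s\ne0$, and take $t=s/\sqrt n$. For each fixed $j$, Taylor's
formula gives $2d_j(t)/t^2\to|v_j-\sigma^2j|$ as $t\to0$. Consequently,
\[
  \limsup_{n\to\infty}\frac{d_n(s/\sqrt n)}{s^2}\le
  \frac1{K(K-1)}\sum_{j<K}\bigl(|v_j-\sigma^2j|+b_j\bigr)
  +\sum_{k\ge K}\frac{\psi_k+b_k}{k^2}.
\]
The right side tends to $0$ as $K\to\infty$. Indeed, $v_j-\sigma^2j=o(j)$, the
series converges by Lemmas \ref{Lmean} and \ref{Lvar}, and
$\sum_jb_j/j^2<\infty$ implies $\sum_{j<K}b_j=o(K^2)$. Hence
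$\varphi_{Y_n}(s/\sqrt n)\to e^{-\sigma^2s^2/2}$ for every $s$, and L\'evy's
continuity theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
Lemma \ref{Lmean} gives \eqref{tmean}. Since $F(R_n)=Y_n+\xi_n$ and
$\Var\xi_n=o(n)$, Lemmas \ref{Lvar} and \ref{Lclt} give
$\Var F(R_n)/n\to\sigma^2$, and \eqref{tclt} with variance $\sigma^2$. It
remains to check that the constant $\sigma^2$ in \eqref{sigma} equals the limit
$\sigma_F^2$ in \eqref{tvar}. This is Lemma \ref{Lid} below.
\end{proof}

\section{Covariances and the limiting variance}\label{Scov}

The covariance of two subtree counts is eventually linear in $n$, so it is
enough to compute it for one convenient $n$.

\begin{lemma}\label{Lcov}
If $S$ and $T$ are nonempty trees of masses $k\ge m$, then
$\Cov(X_n^S,X_n^T)=n\sigma_{S,T}$ for all $n>k+m$.
\end{lemma}

\begin{proof}
Take as tolls the indicators of $S$ and of $T$, and mark quantities belonging
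to the second by a tilde. By polarization, \eqref{vrec} holds with $v_n$,
$\delta_n$ and $\psi_n$ read as the corresponding covariances. Here
$\delta_n=0$ for $n>k$. By \eqref{mean}, the numbers $z_j:=\E Z_j-j\pi_kp_S$
and $w_j:=\E W_j-j\pi_kp_S$ vanish for $j>k$, and their counterparts
$\tilde z_j,\tilde w_j$ vanish for $j>m$. So for $n>k+m$,
\[
  (n-1)\psi_n=\sum_{j<n}(z_j+w_{n-j})(\tilde z_j+\tilde w_{n-j})
  =\sum_{j\le m}(z_j\tilde z_j+w_j\tilde w_j),
\]
which does not depend on $n$. Multiplying \eqref{vrec} by $n-1$ and taking
differences gives $nv_{n+1}-(n-1)v_n=2v_n$. Thus $v_n/n=\Cov(X_n^S,X_n^T)/n$ is
constant for $n>k+m$.

Now take $n=k+m+1$. We claim that $D_{k,m}$ in \eqref{D} is the expected number
of ordered pairs of disjoint fringe trees of masses $k$ and $m$. In the binary
case, such a pair means that two splits produce parts of masses $k$, $m$ and
$1$. The part cut off first may have mass $x=k$, $m$ or $1$. For each choice
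there are four left--right arrangements, each of probability
$1/((n-1)(n-x-1))$, and summing gives \eqref{D}. In the recursive case, the pair
must be the subtrees at the only two children of the root. The two orders of
these children contribute $\frac1{k+m}(\frac1m+\frac1k)=\frac1{km}$.

Given these splits, the two trees are independent copies of $R_k$ and $R_m$.
Fringe trees that are not disjoint are nested, so
\[
  \E(X_n^SX_n^T)=q^S_T\E X_n^S+D_{k,m}p_Sp_T .
\]
By \eqref{mean}, $\E X_n^S=n\pi_kp_S$ and $\E X_n^T=n\pi_mp_T$. Subtracting
their product and dividing by $n$ gives \eqref{sigmaST}.
\end{proof}

\begin{lemma}\label{Lid}
The limit $\sigma_F^2$ in \eqref{tvar} exists and equals $\sigma(f)^2$.
\end{lemma}

\begin{proof}
Let $f^N(T):=f(T)\mathbf 1\{|T|\le N\}$. By Lemma \ref{Lcov}, the finite sum in
\eqref{tvar} is $\sigma(f^N)^2$. Since $Y_n$ is linear in $f$, Minkowski's
inequality and \eqref{sigma} give
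\[
  |\sigma(f)-\sigma(f^N)|\le\sigma(f-f^N)\le CL(f-f^N)\to0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
(i) We may assume $\alpha\ge0$. Then \eqref{hyp} is clear, and \eqref{r} gives
$|\E F(R_n)-n\mu_F|\le nr_n=O(n^\alpha)$.

(ii) Convergence follows from Theorem \ref{Tmain} by the Cram\'er--Wold device.
For non-singularity we need $\sigma_F^2>0$ for every finitely supported
$f\ne0$, and we use the example from \cite[Lemma 3.6]{HJ}. Let $S$ be a smallest
tree with $f(S)\ne0$, so that $F(S)=f(S)$. Take a long path (going right, in the
binary case). Lengthening it by $|S|$ nodes does not change $F$, whereas
attaching $S$ to its root changes $F$ by $f(S)$. The two resulting trees have
the same size and positive probability. So $\Var F(R_n)>0$ for large $n$, and
this variance equals $n\sigma_F^2$ by Lemma \ref{Lcov}.
\end{proof}

\section{Poisson approximation by Stein's method}\label{SPo}

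We use the local Chen--Stein bound \cite[Theorem 1]{AGG}. Let $X=\sum_iI_i$ be
a finite sum of indicators with mean $\lambda>0$. Suppose that each $I_i$ is
independent of the family $(I_j)_{j\notin N_i}$, where $i\in N_i$. Then
\begin{equation}\label{CS}
  d_{TV}\bigl(\cL(X),\Po(\lambda)\bigr)\le\min(1,\lambda^{-1})(B_1+B_2),
\end{equation}
where $B_1:=\sum_i\sum_{j\in N_i}\E I_i\E I_j$ and
$B_2:=\sum_i\sum_{j\in N_i\setminus\{i\}}\E(I_iI_j)$. Note also that
$\Var X=\lambda+B_2-B_1$.

The indicators come from Devroye's representation \cite{D1,D2}, in the cyclic
form of \cite[Section 2.3]{HJ}, which is credited there to a suggestion of Gut.
Let $U_0,\dots,U_{n-1}$ be independent and uniform on $(0,1)$, and extend them
with period $n$. Call an integer interval $[i,j]$ a \emph{block} if
$\max(U_i,U_j)<U_l$ whenever $i<l<j$. Call a block \emph{good} if $c=2$ or
$U_i<U_j$.

\begin{lemma}\label{Lblock}
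One can construct $R_n$ so that, for $k<n$, its fringe trees of mass $k$
correspond to the good blocks of length $k$, taken modulo $n$. (For $c=2$ this
includes the empty subtrees.) The tree of a block is determined by the relative
order of its interior values, and a uniformly random order gives a copy of
$R_k$.
\end{lemma}

\begin{proof}
Rotate so that $U_0=U_n$ is the minimum; the other values are then in uniformly
random order. No block has a multiple of $n$ in its interior. Starting from
$[0,n]$, recursively cut each block of length at least $2$ at its smallest
interior value. The cut is uniform, and the two halves are blocks with
independent uniform interior orders. This is the splitting of Section
\ref{Ssplit}, with the left half as the first part, so it generates $R_n$. (The
values at the cuts give the order of arrival of the nodes.)

A block properly contained in another cannot have the cut of the larger one in
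its interior, since one of its endpoints is interior to the larger block. Hence
every block in $[0,n]$ appears in the recursion. For $c=2$ all parts are fringe
trees. For $c=1$ the proper fringe trees are the left halves, and a half $[i,j]$
is a left half exactly when $U_i<U_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TPo}]
Assume $p>0$. For $i\in\mathbb Z_n$, let $I_i$ indicate that $[i,i+k]$ is a good
block whose tree belongs to $P$. Then $X=\sum_iI_i$. Being a good block does not
involve the relative order of the interior values, so $\E I_i=\pi_kp$ and
$\lambda=n\pi_kp$. Let $N_i$ consist of the indices at cyclic distance at most
$k$ from $i$. Then
\[
  B_1\le n(2k+1)\pi_k^2p^2\le8np^2/k^3 .
\]

If $0<j-i<k$, then $I_iI_j=0$, for otherwise $U_j>U_{i+k}>U_j$. So only pairs at
cyclic distance exactly $k$ contribute to $B_2$, and there are none if $n<2k$.

Let $n>2k$. If $[0,k]$ and $[k,2k]$ are blocks, then one of them has the largest
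of $U_0,U_k,U_{2k}$ as an endpoint, and its $k-1$ interior values exceed all
three. The two interior orders are independent of each other and of the event
that both intervals are good blocks. Hence
\[
  \E(I_0I_k)\le2\binom{k+2}3^{-1}p^2\le\frac{12p^2}{k^3},
  \qquad B_2\le\frac{24np^2}{k^3}.
\]
Let $n=2k$. For $c=1$ the two blocks cannot both be good, so $B_2=0$. For $c=2$
they occur exactly when $U_0$ and $U_k$ are the two smallest of all $n$ values,
so $B_2=2p^2/(n-1)$.

Thus $B_1+B_2=O(p^2/k)$ if $c=2$ and $n=2k$. In all other cases
$B_1+B_2\le32np^2/k^3\le64\lambda p/k$. Now \eqref{tpo} follows from
\eqref{CS}.

For the last assertion, by passing to subsequences we may assume that $k$ is
constant or that $k\to\infty$. The first case follows from Corollary
\ref{Cor}(ii) and Lemma \ref{Lcov}. In the second case $\lambda\to\infty$, the
distance in \eqref{tpo} tends to $0$, and
$\Var X=\lambda+B_2-B_1\sim\lambda$. The result then follows from the
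asymptotic normality of $\Po(\lambda)$.
\end{proof}

\end{document}
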